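\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Sg}{\mathbf{\Sigma}}
\newcommand{\hSg}{\widehat{\mathbf{\Sigma}}}
\newcommand{\hS}{\widehat{\mathbf S}}
\newcommand{\hF}{\widehat{\mathbf F}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bP}{\mathbf P}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bI}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bG}{\mathbf G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bO}{\mathbf O}
\newcommand{\bV}{\mathbf V}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bd}{\mathbf d}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bo}{\mathbf o}
\newcommand{\by}{\mathbf y}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
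\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}

\title{Isotonic Shrinkage for Near-Oracle MMSE Covariance Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider estimation of a $p\times p$ covariance matrix $\Sg$ from $n$
Gaussian samples under mean-squared error (MSE). Chen, Wiesel, Eldar and Hero
proved that their Rao-Blackwell Ledoit-Wolf (RBLW) estimator dominates the
Ledoit-Wolf estimator. We obtain a finite-sample comparison with all
orthogonally equivariant estimators, linear or not. First, we show that the
isotonic leave-one-out estimator proposed by Bartz has MSE within
$C\|\Sg\|^2\log^{5/2}(np)$ of the oracle that picks the best eigenvalues for
each sample. This holds for all $n,p\ge2$ and all $\Sg\succ0$, with an absolute
constant $C$. Second, we construct an estimator that strictly dominates RBLW
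for every $\Sg$ and whose excess over the same oracle is polylogarithmic when
$p=O(n)$. Third, we prove that no estimator can guarantee an excess below
$c\|\Sg\|^2\min(1,p/n)$. The minimax excess MSE is thereby determined, up to
the logarithmic factor, throughout the regime $p\ge n$. In the same regime
every linear shrinkage rule can miss the oracle by order $n\|\Sg\|^2$.
\end{abstract}

\section{Introduction}

When the dimension $p$ is comparable to or larger than the sample size $n$, the
sample covariance has a large mean-squared error (MSE). The usual remedy, which
goes back to Stein \cite{Stein}, keeps its eigenvectors and shrinks its
eigenvalues. Ledoit and Wolf (LW) \cite{LW04} proposed a linear rule of this
kind. For Gaussian samples, Chen, Wiesel, Eldar and Hero \cite{CWEH} computed
the conditional expectation of the LW estimator given the sample covariance.
The resulting RBLW estimator dominates LW for every covariance $\Sg$. They also
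introduced the oracle approximating shrinkage (OAS) estimator, recently
extended to non-Gaussian data in \cite{Lewis}. Their dominance theorem is valid
in finite samples, but it compares two linear rules and does not say how far
either is from the best possible shrinkage.

The natural benchmark is the oracle that assigns to each sample eigenvector
$\bu_i$ the eigenvalue $\bu_i^T\Sg\bu_i$. Ledoit and P\'ech\'e \cite{LP} found
its limiting form when $p/n$ converges. This led to the nonlinear shrinkage
estimators of \cite{LW12,LW20}, which match the oracle to leading order under
assumptions on the limiting spectrum. Lam \cite{Lam} obtained asymptotic
efficiency by sample splitting, and local versions of the Ledoit-P\'ech\'e law
were proved in \cite{LR,DLY,LinPan}. The closest quantitative work is that of
Lin and Pan \cite{LinPan}. They give rates of convergence to the oracle for
$p\asymp n$, under regularity conditions on the spectrum that exclude spikes.
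Their results, unlike ours, cover non-Gaussian data and individual
eigenvectors. Yekutieli \emph{et al.} \cite{Yek} identify the best orthogonally
equivariant estimator at a given spectrum and approximate it by a hierarchical
Bayes method, which they assess numerically. Finally, Bartz \cite{Bartz}
proposed leave-one-out cross-validation followed by isotonic regression. He
found it competitive in experiments and left its theory open, because sample
eigenvectors are unstable under removal of one observation.

In this paper we prove that Bartz's estimator attains the oracle MSE up to
$C\|\Sg\|^2\log^{5/2}(np)$, with no condition on the spectrum or on $p/n$. For
comparison, the MSE of the sample covariance is of order $\|\Sg\|^2p^2/n$ when
$\Sg$ is well conditioned. We then use this result to strengthen the dominance
theorem of \cite{CWEH}, and we give a lower bound that matches up to the
logarithmic factor whenever $p\ge n$. We know of no earlier bound of this
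polylogarithmic order that is uniform over spectra.

The proof uses no limiting spectral law. It rests on two facts. The best
equivariant estimator has ordered eigenvalues, which we deduce from the
eigenvector flow studied by Bourgade and Yau \cite{BY}. Also, although single
eigenvectors are unstable, the projection onto the leading $k$ of them moves
only logarithmically under a rank-one update. A dyadic argument of Bousquet,
Klochkov and Zhivotovskiy \cite{BKZ} turns this stability into control of the
partial sums of the cross-validation errors. Partial sums are all that isotonic
regression needs.

Section II sets up the problem. Section III presents the oracle, the two
estimators and the lower bound. Section IV compares them with linear shrinkage,
and Section V lists what remains open. The proofs of Theorems \ref{thm:main}
and \ref{thm:dom} are in the Appendix.

\emph{Notation}: $\|\cdot\|$ is the Euclidean norm of a vector or the operator
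norm of a matrix. $\|\cdot\|_F$ and $\|\cdot\|_*$ are the Frobenius and nuclear
norms, and $\ip{\bA}{\bM}=\tr(\bA^T\bM)$. We write
$\bA^\circ=\bA-\tr(\bA)\bI/p$, and $\ba^\circ$ is the vector $\ba$ with its
mean subtracted from each entry. For a random variable,
$\|\xi\|_{L^q}=(E|\xi|^q)^{1/q}$. The letters $C,c$ denote positive absolute
constants that may change from line to line, and $\ell=\log(np)$.

\section{Problem formulation}

Let $n,p\ge2$, and let $\bx_1,\dots,\bx_n$ be independent $N(0,\Sg)$ vectors in
$\mathbb R^p$, where $\Sg\succ0$. Put
\[
\bX=(\bx_1,\dots,\bx_n),\qquad \bW=\bX\bX^T,\qquad \hS=\bW/n,\qquad
\hF=\frac{\tr(\hS)}{p}\bI .
\]
The MSE of an estimator is $R(\hSg)=E\|\hSg-\Sg\|_F^2$. We call $\hSg$
\emph{equivariant} if $\hSg(\bO\bX)=\bO\hSg(\bX)\bO^T$ for every orthogonal
$\bO$. The LW, RBLW and OAS estimators have the form
$(1-\hat\rho)\hS+\hat\rho\hF$ with a rotation invariant coefficient $\hat\rho$.
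They are therefore equivariant and have trace $\tr(\hS)$, whether or not
$\hat\rho$ is truncated at $1$.

We need notation that also covers singular $\bW$. Let $\bW\succeq0$ have rank
$r$, distinct positive eigenvalues $\lambda_1>\dots>\lambda_r$, and
corresponding unit eigenvectors $\bu_i$. The eigenvalues are almost surely
distinct for all sample matrices used below. Set $\lambda_i=0$ for $i>r$, and
\[
\bPi_i(\bW)=
\begin{cases}
\bu_i\bu_i^T,& i\le r,\\
\big(\bI-\sum_{j\le r}\bu_j\bu_j^T\big)/(p-r),& r<i\le p,
\end{cases}
\qquad
\bP_k(\bW)=\sum_{i\le k}\bPi_i(\bW).
\]
Thus $0\preceq\bP_k\preceq\bI$ and $\tr(\bP_k)=k$. If $\ba\in\mathbb R^p$ is
constant on the indices $i>r$, we write
$[\ba]_\bW=\sum_ia_i\bPi_i(\bW)$. Then $\ip{[\ba]_\bW}{\bPi_i(\bW)}=a_i$ and
$\|[\ba]_\bW\|_F=\|\ba\|$.

\section{Shrinkage algorithms}

\subsection{The oracle estimator}

The matrix of the form $[\ba]_\bW$ that is closest to $\Sg$ is
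\[
\hSg_O=[\bo]_\bW,\qquad o_i=\ip{\Sg}{\bPi_i(\bW)} .
\]
Indeed,
\begin{equation}\label{eq:pyth}
\|[\ba]_\bW-\Sg\|_F^2=\|\ba-\bo\|^2+\|\hSg_O-\Sg\|_F^2 .
\end{equation}
We write $R_O=R(\hSg_O)$. On every sample, this oracle is at least as accurate
as any linear combination of $\hS$ and $\hF$, including the linear oracle of
\cite{CWEH}.

It is convenient to randomize the eigenvectors of $\Sg$. In the \emph{rotated
model}, we fix $\Sg_0$, draw a Haar orthogonal matrix $\bO$, and then draw the
data with covariance $\Sg=\bO\Sg_0\bO^T$. The oracle and every equivariant
estimator have the same MSE in this model as at $\Sg_0$. The next statement is
known (see \cite{Yek}), and we include its short proof.

\begin{thm}\label{thm:oracle}
In the rotated model, $E\{\Sg\mid\bX\}=[\bd]_\bW$, where
$\bd=E\{\bo\mid\bX\}$ is a function of the eigenvalues of $\bW$. Every
equivariant estimator satisfies
\begin{equation}\label{eq:decomp}
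R(\hSg)=R_O+E\|\bd-\bo\|^2+E\|\hSg-[\bd]_\bW\|_F^2\ \ge\ R_O .
\end{equation}
\end{thm}

\begin{proof}
The posterior mean of $\Sg$ is
\begin{equation}\label{eq:post}
\mathbf D(\bW)=\frac{\int\bO\Sg_0\bO^T
e^{-\frac12\tr(\bO\Sg_0^{-1}\bO^T\bW)}\,d\bO}
{\int e^{-\frac12\tr(\bO\Sg_0^{-1}\bO^T\bW)}\,d\bO}.
\end{equation}
It satisfies $\mathbf D(\bV\bW\bV^T)=\bV\mathbf D(\bW)\bV^T$ for orthogonal
$\bV$. Hence it commutes with every orthogonal matrix that commutes with $\bW$,
and it has the form $[\bd]_\bW$ with $\bd$ depending only on the eigenvalues.
Pairing with $\bPi_i(\bW)$ gives $\bd=E\{\bo\mid\bX\}$. Finally,
$R(\hSg)=E\|\hSg-[\bd]_\bW\|_F^2+E\|[\bd]_\bW-\Sg\|_F^2$, and
(\ref{eq:pyth}) applies to the last term.
\end{proof}

\subsection{The isotonic cross-validation (ICV) estimator}

Let $\bW_{-l}=\bW-\bx_l\bx_l^T$. Define the leave-one-out variances and their
isotonic regression by
\begin{equation}\label{eq:icv}
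y_i=\frac1n\sum_{l=1}^n\bx_l^T\bPi_i(\bW_{-l})\bx_l,\qquad
\bg=\mathop{\mathrm{argmin}}_{a_1\ge\dots\ge a_p}\|\ba-\by\|^2,\qquad
\hSg_{ICV}=[\bg]_\bW .
\end{equation}
This is the iso-loo-CVC estimator of \cite{Bartz}, with the null space treated
symmetrically. It has no tuning parameter.

We use four standard properties of isotonic regression \cite{Barlow}. It
preserves the sum of the entries, it preserves nonnegativity, it keeps equal
neighbors equal, and $g_1=\max_k k^{-1}\sum_{i\le k}y_i$. In particular $\bg$
is constant on the indices $i>\min(n,p)$. So $\hSg_{ICV}$ is well defined,
positive semidefinite and equivariant, and its trace is $\tr(\hS)$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that, for all $n,p\ge2$ and all
$\Sg\succ0$,
\begin{equation}\label{eq:main}
R(\hSg_{ICV})-R_O=E\|\hSg_{ICV}-\hSg_O\|_F^2\le C\|\Sg\|^2\log^{5/2}(np).
\end{equation}
Consequently $R(\hSg_{ICV})\le R(\hSg)+C\|\Sg\|^2\log^{5/2}(np)$ for every
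equivariant estimator $\hSg$, even one designed with knowledge of the
eigenvalues of $\Sg$.
\end{thm}

The proof is in the Appendix. By the Rao-Blackwell theorem, the same bound on
the MSE holds for $E\{\hSg_{ICV}\mid\hS\}$.

\subsection{The dominating isotonic shrinkage (DIS) estimator}

Theorem \ref{thm:main} allows ICV to lose slightly to RBLW when linear
shrinkage is already nearly optimal. This loss can be removed. Let $\hSg_B$ be
a baseline estimator that is equivariant and has trace $\tr(\hS)$. We keep the
baseline when it is close to $\hSg_{ICV}$, and otherwise pull it towards
$\hSg_{ICV}$.

Let $m=\lfloor n/2\rfloor$, $\bX_1=(\bx_1,\dots,\bx_m)$ and
$\bX_2=(\bx_{m+1},\dots,\bx_{2m})$. For constants $\kappa_1,\kappa_2$, define
\[
\hat\sigma=\frac{\|\bX_1^T\bX_2\|}{m},\qquad
\hat\tau=\kappa_2\,\ell^{7/4}e^{\kappa_1\ell/n}\,\hat\sigma ,
\]
and
\begin{align}
\hSg_1&=\hSg_{ICV}+
\min\left(1,\frac{\hat\tau}{\|\hSg_B-\hSg_{ICV}\|_F}\right)
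(\hSg_B-\hSg_{ICV}),\label{eq:proj}\\
\hSg_{DIS}&=\hSg_1-\frac{2}{np+2}\,\hF .\label{eq:dis}
\end{align}

\begin{thm}\label{thm:dom}
There are absolute constants $\kappa_1,\kappa_2,C$ such that, for every such
baseline, all $n,p\ge2$ and all $\Sg\succ0$,
\begin{equation}\label{eq:dom}
R(\hSg_{DIS})<R(\hSg_B).
\end{equation}
If also $n\ge\log p$, then
\begin{equation}\label{eq:domreg}
R(\hSg_{DIS})\le R_O+C\left(\|\Sg\|^2+\frac{\tr(\Sg^2)}{n}\right)\log^{7/2}(np).
\end{equation}
\end{thm}

The proof is in the Appendix. With RBLW as the baseline, the dominance theorem
of \cite{CWEH} extends to
\[
R(\hSg_{DIS})<R(\hSg_{RBLW})\le R(\hSg_{LW})\qquad\text{for every }\Sg .
\]
A tiny strict improvement is available from (\ref{eq:dis}) alone. The content
of Theorem \ref{thm:dom} is that dominance and (\ref{eq:domreg}) hold together.
The baseline may equally be OAS or the truncated RBLW estimator.

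\subsection{A lower bound}

The next result applies to all estimators, equivariant or not.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that, for all $n,p\ge2$ and every
estimator $\hSg$,
\[
\sup_{\Sg\succ0}\frac{R(\hSg)-R_O}{\|\Sg\|^2}\ge c\min(1,p/n).
\]
\end{thm}

\begin{proof}
It suffices to find a prior on $\Sg$ under which the average of $R(\hSg)-R_O$
is at least $c\min(1,p/n)\,E\|\Sg\|^2$.

\emph{(1) Case $p\le n$:} Let $\nu=4p$ and $\Sg=\nu(\bG\bG^T)^{-1}$, where
$\bG$ is a $p\times\nu$ standard Gaussian matrix. Then
$E\,\tr(\Sg)=p\nu/(\nu-p-1)\ge p$. By \cite[Prop.~10.4]{HMT}, for $t\ge1$,
\[
P\left\{\|\bG^\dagger\|\ge\frac{te\sqrt\nu}{\nu-p+1}\right\}\le t^{-(\nu-p+1)} .
\]
Since $\|\Sg\|=\nu\|\bG^\dagger\|^2$ and $\nu-p+1\ge7$, we get
$E\|\Sg\|^2\le C$.

The posterior is inverse Wishart with $\nu+n$ degrees of freedom and scale
matrix $\nu\bI+\bW$. Its mean is a multiple of $\nu\bI+\bW$, so it equals
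$[E\{\bo\mid\bX\}]_\bW$. By (\ref{eq:pyth}), the average of $R(\hSg)-R_O$ is at
least $E\sum_i\mathrm{Var}(o_i\mid\bX)$. Given $\bX$, the variable $o_i$ is
distributed as $(\nu+\lambda_i)/\chi^2_N$ with $N=\nu+n-p+1$. Therefore
\[
E\sum_i\mathrm{Var}(o_i\mid\bX)=\frac{2}{N-4}\,E\sum_i\big(E\{o_i\mid\bX\}\big)^2
\ge\frac{2\,(E\,\tr(\Sg))^2}{p\,(N-4)}\ge\frac{p}{2n}.
\]

\emph{(2) Case $p>n$:} Take $\Sg=\mathrm{diag}(\bA,\eta\bI_{p-n})$, where $\bA$
has the above prior in dimension $n$. The last $p-n$ coordinates of the data
are independent of $\bA$ and of the first $n$ coordinates. Hence the average
MSE of $\hSg$ is at least the Bayes risk of the $n$-dimensional problem. The
loss of the oracle is at most $\tr(\Sg^2)-\sum_{i\le n}o_i^2$. As
$\eta\downarrow0$, this bound converges almost surely and in mean to the oracle
loss of the $n$-dimensional problem, because eigenprojections are continuous at
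simple eigenvalues. Also $E\|\Sg\|^2\to E\|\bA\|^2$. Case (1) with $p=n$
completes the proof.
\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:lower}, we obtain, for all
$p\ge n\ge2$,
\begin{equation}\label{eq:minimax}
c\ \le\ \inf_{\hSg}\ \sup_{\Sg\succ0}\frac{R(\hSg)-R_O}{\|\Sg\|^2}
\ \le\ C\log^{5/2}(np).
\end{equation}

\section{MSE comparison}

We show that linear shrinkage has no guarantee like (\ref{eq:main}). Let
$n=2k\ge4$, $p\ge n$ and $\Sg=\mathrm{diag}(\bI_k,\eta\bI_{p-k})$, and let
$\eta\downarrow0$. The leading $k$ sample eigenvectors converge to a basis of
the first $k$ coordinates, so $R_O\to0$. For small $\eta$, Theorem
\ref{thm:main} therefore gives $R(\hSg_{ICV})\le C\log^{5/2}(np)$.

Now consider $a\hS+b\bI$, where $a$ and $b$ may depend on the data and on
$\Sg$. Let $\hS_1$ be the upper left $k\times k$ block of $\hS$, and put
$t=\tr(\hS_1)/k$ and $v=\|\hS_1-t\bI_k\|_F^2/k$. At $\eta=0$ the loss is at
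least
\[
k\left[a^2v+(at+b-1)^2+b^2\right]\ge\frac{k}{2+t^2/v},
\]
by the Cauchy-Schwarz inequality applied to
$1=(t/\sqrt v)(a\sqrt v)-(at+b-1)+b$. The distance from $\Sg$ to the span of
$\hS$ and $\bI$ is almost surely continuous at $\eta=0$. Moreover $t\to1$ and
$v\to1/2$ in probability as $n\to\infty$. By Fatou's lemma, for sufficiently
small $\eta$ every such rule has MSE at least $(1/8-o(1))\,n$. This includes
LW, RBLW, OAS and the linear oracle of \cite{CWEH}. In this example, when $p$
is polynomial in $n$, ICV reduces the MSE from order at least $n$ to a power of
$\log n$. So does DIS, since $\tr(\Sg^2)\le n$ for small $\eta$.

\section{Conclusion}

Isotonic cross-validation attains the MSE of the eigenvalue oracle up to
$C\|\Sg\|^2\log^{5/2}(np)$, for every Gaussian model. It can be combined with
RBLW into an estimator that dominates RBLW and stays close to the oracle.

Some gaps remain. We expect the exact order of the minimax quantity in
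(\ref{eq:minimax}) to be $\min(1,p/n)$ for all $n$ and $p$. We have proved the
lower bound in this form, but our upper bound carries a logarithmic factor and
lacks the factor $p/n$ when $p\ll n$. Since the remainder scales with
$\|\Sg\|^2$, it is also uninformative when a few eigenvalues carry most of the
trace. Finally, the constants $\kappa_1,\kappa_2$ have not been evaluated, so
DIS is a theoretical construction, whereas ICV is fully explicit.

\section{Appendix}

All statements are scale invariant, so we assume $\|\Sg\|=1$. We work in the
rotated model. Lemmas \ref{lem:gap}--\ref{lem:loo} hold conditionally on $\Sg$.
Note that $\ell\ge\log4>1$.

\begin{definition}
For $\bW$ of rank $r$, let
\[
\gamma(\bW)=\min_{k<r}\left(1-\frac{\lambda_{k+1}}{\lambda_k}\right),\qquad
\Gamma(\bW)=3+\log\frac1{\gamma(\bW)},
\]
with $\gamma(\bW)=1$ if $r\le1$. For $\bb\in\mathbb R^p$, let
$|\bb|_\sharp=\max_k|\sum_{i\le k}b_i^\circ|$. Finally, let
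\[
\varepsilon=|\by-\bo|_\sharp,\qquad \bar\varepsilon=E\{\varepsilon\mid\bX\}.
\]
\end{definition}

The function $|\cdot|_\sharp$ is a seminorm. Summation by parts shows that
\begin{equation}\label{eq:abel}
|(\ba^\circ)^T\bb^\circ|\le\alpha\,|\bb|_\sharp
\qquad\text{whenever }\alpha\ge a_1\ge\dots\ge a_p\ge0 .
\end{equation}
We now prove four lemmas.

\begin{lem}\label{lem:order}
The vector $\bd$ of Theorem \ref{thm:oracle} satisfies
$1\ge d_1\ge\dots\ge d_p\ge0$ and $\sum_id_i=\tr(\Sg)$.
\end{lem}

\begin{proof}
Only the ordering needs proof. For real $\lambda_1\ge\dots\ge\lambda_p$, let
$\mathbf\Lambda=\mathrm{diag}(\lambda_i)$, and let $\mu_\lambda$ be the
probability measure on orthogonal matrices whose Haar density is proportional
to $\exp(-\frac12\tr(\bV^T\Sg_0^{-1}\bV\mathbf\Lambda))$. By (\ref{eq:post}),
\[
d_i=f_i(\lambda):=\int(\bV^T\Sg_0\bV)_{ii}\,d\mu_\lambda(\bV).
\]
This expression is continuous in $(\lambda,\Sg_0)$. So it suffices to prove
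$f_1\ge\dots\ge f_p$ for almost every $\lambda$, assuming that $\Sg_0$ has
distinct eigenvalues.

Let $\mathbf H_t=-\Sg_0^{-1}+\mathbf B_t$, where $\mathbf B_t$ is a symmetric
matrix Brownian motion with off-diagonal variance $t$ and diagonal variance
$2t$. Denote its decreasing eigenvalues by $\lambda_i(t)$ and its eigenvectors
by $\bu_i(t)$. The density of $\mathbf H_1$ is proportional to
$\exp(-\frac14\|\mathbf H\|_F^2-\frac12\tr(\Sg_0^{-1}\mathbf H))$. Hence
$\lambda(1)$ has a positive density on the set of decreasing vectors, and
\begin{equation}\label{eq:cond}
f_i(\lambda(1))=E\{\bu_i(1)^T\Sg_0\bu_i(1)\mid\lambda(1)\}.
\end{equation}

We use the standard description of this process \cite[Sec.~4.3]{AGZ},
\cite{BY}. The eigenvalues never collide. Given their whole path, the
eigenvectors are distributed as the solution of
\[
d\bu_i=\sum_{j\ne i}\frac{\bu_j\,d\beta_{ij}}{\lambda_i-\lambda_j}
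-\frac12\sum_{j\ne i}c_{ij}\,\bu_i\,dt,\qquad
c_{ij}=(\lambda_i-\lambda_j)^{-2},
\]
where the $\beta_{ij}=\beta_{ji}$, $i<j$, are independent standard Brownian
motions, independent of that path. Let $\phi_i(t)$ be the conditional
expectation of $\bu_i(t)^T\Sg_0\bu_i(t)$ given the eigenvalue path. It\^o's
formula gives $\phi_i'=\sum_{j\ne i}c_{ij}(\phi_j-\phi_i)$. Thus
$\Delta_k=\phi_k-\phi_{k+1}$ satisfies
\begin{align*}
\Delta_k'=-\alpha_k\Delta_k
&+\sum_{j<k}(c_{kj}-c_{k+1,j})(\Delta_j+\dots+\Delta_{k-1})\\
&+\sum_{j>k+1}(c_{k+1,j}-c_{kj})(\Delta_{k+1}+\dots+\Delta_{j-1}),
\end{align*}
where $\alpha_k=2c_{k,k+1}+\sum_{j<k}c_{k+1,j}+\sum_{j>k+1}c_{kj}$. The
coefficients in both sums are nonnegative, because the eigenvalues are ordered.
A linear system with continuous coefficients that are nonnegative off the
diagonal preserves the nonnegative orthant. Since $\sigma\mapsto-1/\sigma$ is
increasing, the $\phi_i(0)$ are the eigenvalues of $\Sg_0$ in decreasing order.
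Hence $\Delta_k(1)\ge0$ for all $k$, and (\ref{eq:cond}) gives the claim.
\end{proof}

\begin{lem}\label{lem:gap}
Let $\bW_m$ be the sum of the outer products of $m\le n+1$ samples. Then
$\|\Gamma(\bW_m)\|_{L^q}\le C(\ell+q)$ for all $q\ge1$.
\end{lem}

\begin{proof}
Let $r=\min(m,p)$. We may assume $r\ge2$. By the Jacobian of the singular value
decomposition \cite{Sriv}, the conditional density of
$\lambda_1>\dots>\lambda_r>0$ given the eigenvectors is
\[
\psi(\lambda)\propto e^{-\frac12\sum_i\theta_i\lambda_i}
\prod_i\lambda_i^{(|m-p|-1)/2}\prod_{i<j}(\lambda_i-\lambda_j),
\qquad \theta_i=\bu_i^T\Sg^{-1}\bu_i .
\]
Unconditionally, $Q=\sum_i\theta_i\lambda_i=\tr(\Sg^{-1}\bW_m)$ is
$\chi^2_{mp}$.

Fix $k<r$ and put $\gamma_k=1-\lambda_{k+1}/\lambda_k$. For $s>0$, let $T$
multiply $\lambda_1,\dots,\lambda_k$ by $1+s$. This map is injective and
preserves the ordering, so $\int(1+s)^k\psi(T\lambda)\,d\lambda\le1$. No factor
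$\lambda_i-\lambda_j$ decreases under $T$, and the factor
$\lambda_k-\lambda_{k+1}$ is multiplied by $1+s/\gamma_k$. Therefore
\[
(1+s)^k\psi(T\lambda)\ge e^{-sQ/2}(1+s/\gamma_k)\,\psi(\lambda).
\]
It follows that $E\{e^{-sQ/2}/\gamma_k\}\le E\{1-e^{-sQ/2}\}/s\le mp/2$.
Letting $s\downarrow0$ gives $E\{1/\gamma_k\}\le mp/2$, and so
$E\{1/\gamma(\bW_m)\}\le(mp)^2$. By Markov's inequality,
$P\{\Gamma(\bW_m)>3+2\log(mp)+t\}\le e^{-t}$, which proves the lemma.
\end{proof}

\begin{lem}\label{lem:stab}
Let $\bW$ have rank $r$ and let $\bW^+=\bW+\bx\bx^T$ have rank $\min(r+1,p)$,
both with distinct positive eigenvalues. Then, for every $k$,
\[
\|\bP_k(\bW^+)-\bP_k(\bW)\|_F^2\le\|\bP_k(\bW^+)-\bP_k(\bW)\|_*\le\Gamma(\bW).
\]
\end{lem}

\begin{proof}
The first inequality holds because the difference has operator norm at most
$1$. For the second, the case $k=p$ is trivial, so let $k<p$.

\emph{(1) Case $k\le r$:} Write $\gamma=\gamma(\bW)$, so that
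$\lambda_k-\lambda_{k+1}\ge\gamma\lambda_k$. By interlacing, at most one
eigenvalue of $\bW^+$ lies in $(\lambda_{k+1},\lambda_k)$. Choose $\omega$ in
this interval at distance at least $\gamma\lambda_k/4$ from both spectra. Put
\[
\bA=\bI-2\omega(\bW+\omega\bI)^{-1},\qquad
\bA^+=\bI-2\omega(\bW^++\omega\bI)^{-1}.
\]
Their eigenvalues have the form $(\lambda-\omega)/(\lambda+\omega)$, and have
modulus at least $\gamma/8$. Moreover $\bA^+-\bA=\bv\bv^T$ with
$\|\bv\|^2\le2$.

For $s>0$ let $\bG=(\bA-\mathrm{i}s\bI)^{-1}$ and
$\bG^+=(\bA^+-\mathrm{i}s\bI)^{-1}$. The difference
\[
\bG-\bG^+=\bG\bv\bv^T\bG^+=\frac{\bG\bv\bv^T\bG}{1+\bv^T\bG\bv}
\]
has rank at most one, so its nuclear and operator norms agree. Using
$\mathrm{Im}(\bv^T\bG\bv)=s\|\bG\bv\|^2$ for the middle bound, we obtain
\[
\|\bG-\bG^+\|_*\le\min\left(\frac{16}\gamma,\ \frac1s,\ \frac2{s^2}\right).
\]
The projection onto the positive eigenspace of $\bA$ is
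$\frac12\bI+\frac1\pi\int_0^\infty\mathrm{Re}\,\bG\,ds$, and likewise for
$\bA^+$. The two projections therefore differ in nuclear norm by at most
$(3+\log(16/\gamma))/\pi\le2+\log(1/\gamma)$. The first is $\bP_k(\bW)$. The
second is $\bP_k(\bW^+)$ or $\bP_{k+1}(\bW^+)$, and these differ by $1$ in
nuclear norm.

\emph{(2) Case $k>r$:} Let $\mathbf N$ and $\mathbf N^+$ be the projections
onto the null spaces of $\bW$ and $\bW^+$. Then
\[
\bP_k(\bW)=\bI-\frac{p-k}{p-r}\mathbf N,\qquad
\bP_k(\bW^+)=\bI-\frac{p-k}{p-r-1}\mathbf N^+ .
\]
Since $\mathbf N-\mathbf N^+$ is a rank-one projection, the difference has
nuclear norm $2(p-k)/(p-r)\le2$.
\end{proof}

\begin{lem}\label{lem:loo}
For all $q\ge2\ell$,
\[
\|\varepsilon\|_{L^q}\le Cq^{5/2},\qquad \|g_1\|_{L^q}\le Cq,\qquad
\|g_1\|_{L^2}\le C .
\]
\end{lem}

\begin{proof}
Since $p^{1/q}\le e$, the $L^q$ norm of a maximum of $p$ variables is at most
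$e$ times the largest of their $L^q$ norms. For the first bound we may
therefore fix $k$. Put $\bM_l=\bP_k(\bW_{-l})^\circ$ and
$\mathbf\Xi_l=\bx_l\bx_l^T-\Sg$. Then
\begin{equation}\label{eq:split}
\sum_{i\le k}(y_i^\circ-o_i^\circ)=\frac1n\sum_l\ip{\bM_l}{\mathbf\Xi_l}
+\frac1n\sum_l\ip{\bP_k(\bW_{-l})-\bP_k(\bW)}{\Sg}.
\end{equation}
By Lemmas \ref{lem:gap} and \ref{lem:stab}, the second term has $L^q$ norm at
most $Cq$.

For the first term we record two facts about $\bM_l$. Let $r$ be the rank of
$\bW_{-l}$. Then $\|\bP_k^\circ\|_F^2\le k$ for $k\le r$, and
$\bP_k^\circ=\frac{p-k}{p-r}\bP_r^\circ$ for $k>r$. Hence
$\|\bM_l\|_F\le\sqrt n$. Next, replacing one $\bx_j$, $j\ne l$, by an
independent copy changes $\bM_l$ in Frobenius norm by at most
$2\,\Gamma(\bW_{-l}-\bx_j\bx_j^T)^{1/2}$, by Lemma \ref{lem:stab}. This bound
has $L^q$ norm at most $C\sqrt q$.

We also use two standard inequalities. For a fixed symmetric $\bM$ and a set
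$B$ of indices, the tail bound for weighted $\chi^2$ sums \cite[Lemma~1]{LM}
gives
\begin{equation}\label{eq:chaos}
\Big\|\sum_{l\in B}\ip{\bM}{\mathbf\Xi_l}\Big\|_{L^q}
\le C\big(\sqrt{q|B|}+q\big)\|\bM\|_F .
\end{equation}
Also, a sum of $N$ martingale differences in a Hilbert space, each of $L^q$
norm at most $b$, has $L^q$ norm at most $Cb\sqrt{qN}$ \cite{Pinelis}.

We now follow the dyadic scheme of \cite{BKZ}. Split $\{1,\dots,n\}$
recursively into two parts whose sizes differ by at most one, until only
singletons remain. For a node $B$ of this tree, let $\bM_B$ be the expectation
of $\bM_l$, $l\in B$, over the samples $\{\bx_j\}_{j\in B}$. By symmetry it
does not depend on the choice of $l\in B$. At a leaf it equals $\bM_l$, and at
the root it is a constant matrix $\overline\bM$.

Let $B$ have parent $A$. Then $\bM_A$ is the expectation of $\bM_B$ over the
samples indexed by $A\setminus B$, of which there are at most $2|B|$. Revealing
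these one at a time writes $\bM_B-\bM_A$ as a sum of martingale differences.
Each has $L^q$ norm at most $C\sqrt q$, by the replacement bound and Jensen's
inequality. Hence
\[
\big\|\,\|\bM_B-\bM_A\|_F\big\|_{L^q}\le Cq\sqrt{|B|}.
\]
Telescoping along the tree gives
\[
\sum_l\ip{\bM_l}{\mathbf\Xi_l}=\sum_l\ip{\overline\bM}{\mathbf\Xi_l}
+\sum_{B\ne\mathrm{root}}\ \sum_{l\in B}\ip{\bM_B-\bM_A}{\mathbf\Xi_l}.
\]
The matrix $\bM_B-\bM_A$ is independent of $\{\bx_l\}_{l\in B}$, so
(\ref{eq:chaos}) applies conditionally. The $L^q$ norm of the left side is
therefore at most
\[
C(\sqrt{qn}+q)\sqrt n+C\sum_B\left(q^{3/2}|B|+q^2\sqrt{|B|}\right).
\]
The tree has depth $\lceil\log_2n\rceil\le Cq$. Its nodes at depth $j$ are
disjoint, and there are at most $2^j$ of them. Thus $\sum_B|B|\le Cnq$ and
$\sum_B\sqrt{|B|}\le\sum_j\sqrt{2^jn}\le Cn$. The total is at most $Cnq^{5/2}$,
and (\ref{eq:split}) gives the first bound.

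For the bounds on $g_1$, let $\bx\sim N(0,\Sg)$ be independent of a sample
matrix $\bW'$. Each $\bx^T\bPi_i(\bW')\bx$ is, given $\bW'$, an average of
squares of centered Gaussians of variance at most $1$. Hence
\begin{equation}\label{eq:max}
\big\|\max_i\bx^T\bPi_i(\bW')\bx\big\|_{L^q}\le Cq ,
\end{equation}
and the second bound follows from $g_1\le\max_iy_i$.

Next, $\xi_k=\bx^T\bP_k(\bW')\bx/k$ has conditional mean at most $1$ and
conditional variance at most $2/k$. Also $\xi_k\le2\xi_{k'}$ when
$k\le k'\le2k$. Let $k'$ range over $p$ and the powers of two below $p$. Then
$\|\max_k\xi_k\|_{L^2}\le2+2(\sum_{k'}2/k')^{1/2}\le C$. Since
$g_1=\max_kk^{-1}\sum_{i\le k}y_i$ is at most an average of $n$ such maxima,
the third bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
The equality in (\ref{eq:main}) is (\ref{eq:pyth}). By (\ref{eq:decomp}), it
remains to show that
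\begin{equation}\label{eq:two}
E\|\bg-\bd\|^2\le C\ell^{5/2}\qquad\text{and}\qquad
E\|\bd-\bo\|^2\le C\ell^{5/2}.
\end{equation}
Since $\bd=E\{\bo\mid\bX\}$, Jensen's inequality gives
\begin{equation}\label{eq:sharp}
|\by-\bd|_\sharp\le\bar\varepsilon,\qquad
|\bd-\bo|_\sharp\le\varepsilon+\bar\varepsilon .
\end{equation}

\emph{(1) Distance from $\bg$ to $\bd$:} By Lemma \ref{lem:order}, $\bd$ lies
in the convex cone onto which $\by$ is projected. Hence
$(\by-\bg)^T(\bd-\bg)\le0$. The entries of $\by-\bg$ sum to zero, so the same
inequality holds for the centered vectors. Applying (\ref{eq:abel}) to $\bg$
and to $\bd$ gives
\begin{equation}\label{eq:Z}
Z:=\|\bg^\circ-\bd^\circ\|^2\le(\by^\circ-\bd^\circ)^T(\bg^\circ-\bd^\circ)
\le(g_1+1)\,\bar\varepsilon .
\end{equation}
By Lemma \ref{lem:loo} and the Cauchy-Schwarz inequality, $EZ\le C\ell^{5/2}$.
The remaining part of $\|\bg-\bd\|^2$ is $(\tr(\hS)-\tr(\Sg))^2/p$, whose mean
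is $2\tr(\Sg^2)/(np)\le2/n$. This proves the first bound in (\ref{eq:two}).

\emph{(2) Distance from $\bd$ to $\bo$:} Draw one more sample $\bx_{n+1}$ with
the same covariance $\Sg$. A superscript $+$ marks quantities computed from all
$n+1$ samples. The lemmas apply to them as well, since
$\log((n+1)p)\le2\ell$.

Put $h_i=\bx_{n+1}^T\bPi_i(\bW)\bx_{n+1}$. Then $E\{\bh\mid\bX,\Sg\}=\bo$, and
$[\bh]_\bW$ is a function of the $n+1$ samples. Using Theorem \ref{thm:oracle}
for those samples,
\[
E\|\bo\|^2=E\,\bh^T\bo=E\ip{[\bh]_\bW}{\Sg}=E\ip{[\bh]_\bW}{[\bd^+]_{\bW^+}} .
\]
Now write
\[
[\bd^+]_{\bW^+}=d_p^+\bI+\sum_{k<p}(d_k^+-d_{k+1}^+)\,\bP_k(\bW^+).
\]
By Lemma \ref{lem:order}, the coefficients in the sum are nonnegative and total
at most $1$. If each $\bP_k(\bW^+)$ is replaced by $\bP_k(\bW)$, the inner
product with $[\bh]_\bW$ becomes $\bh^T\bd^+$. By Lemma \ref{lem:stab}, this
replacement costs at most $\Gamma(\bW)\max_ih_i$. By Lemma \ref{lem:gap} and
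(\ref{eq:max}), the cost has mean at most $C\ell^2$.

The vector $\bd^+$ is a symmetric function of the $n+1$ exchangeable samples.
Averaging over the choice of the held-out sample gives
$E\,\bh^T\bd^+=E\,(\by^+)^T\bd^+$. Therefore
\[
E\|\bd-\bo\|^2=E\|\bo\|^2-E\|\bd\|^2
\le E\left\{(\by^+-\bd)^T\bd^++(\bd^+-\bd)^T\bd\right\}+C\ell^2 .
\]
The entries of $\bd$ and of $\bd^+$ sum to the constant $\tr(\Sg)$, and the
entries of $\by^+$ sum to an unbiased estimate of it. So all vectors on the
right may be centered without changing the expectation, and (\ref{eq:abel})
yields
\[
E\|\bd-\bo\|^2\le E|\by^+-\bd|_\sharp+E|\bd^+-\bd|_\sharp+C\ell^2 .
\]
Lemma \ref{lem:stab} gives $|\bo^+-\bo|_\sharp\le\Gamma(\bW)$. By
(\ref{eq:sharp}) for both sample sizes and the triangle inequality, each of the
two seminorms is at most
$\varepsilon^++\bar\varepsilon^++\Gamma(\bW)+\varepsilon+\bar\varepsilon$.
Lemmas \ref{lem:gap} and \ref{lem:loo} now give the second bound in
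(\ref{eq:two}).

The last assertion of the theorem follows from $R(\hSg)\ge R_O$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dom}}

\begin{proof}
The estimator $\hSg_1$ is equivariant and has trace $\tr(\hS)$. Write
$\mathbf D=[\bd]_\bW$.

\emph{(1) The gain from (\ref{eq:dis}):} Let
$v=\mathrm{Var}(\tr(\hS))=2\tr(\Sg^2)/n\ge2/n$ and $a=np/(np+2)$. Since
$\tr^2(\Sg)\le p\,\tr(\Sg^2)=npv/2$,
\[
E\big(a\,\tr(\hS)-\tr(\Sg)\big)^2=a^2v+(1-a)^2\tr^2(\Sg)\le av .
\]
The step (\ref{eq:dis}) multiplies the trace by $a$ and leaves the traceless
part unchanged. Hence
\begin{equation}\label{eq:gain}
R(\hSg_1)-R(\hSg_{DIS})\ge\frac{(1-a)v}{p}\ge\frac4{np(np+2)}\ge e^{-2\ell}.
\end{equation}

\emph{(2) The possible loss from (\ref{eq:proj}):} The matrix $\hSg_1^\circ$ is
the projection of $\hSg_B^\circ$ onto the Frobenius ball with center
$\hSg_{ICV}^\circ$ and radius $\hat\tau$. The quantity $Z$ in (\ref{eq:Z})
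equals $\|\hSg_{ICV}^\circ-\mathbf D^\circ\|_F^2$. If $Z\le\hat\tau^2$, the
ball contains $\mathbf D^\circ$, so the projection does not increase the
distance to $\mathbf D^\circ$. In all cases $\hSg_1^\circ$ is a convex
combination of $\hSg_B^\circ$ and $\hSg_{ICV}^\circ$. Thus
\[
\|\hSg_1^\circ-\mathbf D^\circ\|_F^2\le\|\hSg_B^\circ-\mathbf D^\circ\|_F^2
+Z\,1\{Z>\hat\tau^2\}.
\]
Since $\hSg_1$ and $\hSg_B$ have the same trace, (\ref{eq:decomp}) gives
\begin{equation}\label{eq:loss}
R(\hSg_1)\le R(\hSg_B)+\|Z\|_{L^2}\,P\{Z>\hat\tau^2\}^{1/2}.
\end{equation}

\emph{(3) Choice of the constants:} By (\ref{eq:Z}) and Lemma \ref{lem:loo},
there is an absolute constant $C_0$ with $\|Z\|_{L^q}\le C_0q^{7/2}$ for all
$q\ge\ell$. Take $\kappa_1\ge6$ and $q=\kappa_1\ell/6$. Markov's inequality
gives $P\{Z>eC_0q^{7/2}\}\le e^{-q}$.

Next write $\bX_1^T\bX_2=\bZ_1^T\Sg\bZ_2$, where $\bZ_1,\bZ_2$ are independent
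standard Gaussian $p\times m$ matrices. Let $\bv$ be a leading unit eigenvector
of $\Sg$, and let $\mathbf w$ be a leading right singular vector of
$\bZ_1^T\Sg$. Then
\[
m\hat\sigma\ge\|\bZ_1^T\Sg\|\,\|\bZ_2^T\mathbf w\|
\ge\|\bZ_1^T\bv\|\,\|\bZ_2^T\mathbf w\| ,
\]
and the square of each of the last two factors is $\chi^2_m$. We have
$P\{\chi^2_m\le tm\}\le(et)^{m/2}$ for $0<t<1$, and $m\ge n/3$. Therefore
\[
P\{\hat\sigma<e^{-1-\kappa_1\ell/n}\}\le2e^{-q}.
\]
Outside this event, $\hat\tau^2\ge\kappa_2^2\ell^{7/2}/e^2$. Choosing
$\kappa_2^2=e^3C_0(\kappa_1/6)^{7/2}$ gives $P\{Z>\hat\tau^2\}\le3e^{-q}$. The
last term of (\ref{eq:loss}) is then at most $C\ell^{7/2}e^{-\kappa_1\ell/12}$,
with $C$ independent of $\kappa_1$. For a large enough absolute constant
$\kappa_1$, this is less than $e^{-2\ell}$ for all $\ell\ge1$. Together with
(\ref{eq:gain}), this proves (\ref{eq:dom}) when $R(\hSg_B)<\infty$. If
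$R(\hSg_B)=\infty$, then (\ref{eq:dom}) holds because $R(\hSg_{DIS})$ is finite
by the next step.

\emph{(4) Distance to the oracle:} We have
$\|\hSg_1-\hSg_{ICV}\|_F\le\hat\tau$. So (\ref{eq:decomp}), (\ref{eq:two}) and
(\ref{eq:gain}) give
\[
R(\hSg_{DIS})\le R(\hSg_1)\le R_O+C\ell^{5/2}+2E\hat\tau^2 .
\]
For a fixed matrix $\bM$ and a standard Gaussian $p\times m$ matrix $\bZ$,
Chevet's inequality and Gaussian concentration \cite{Versh} give
$E\|\bM\bZ\|^2\le C(\|\bM\|_F^2+m\|\bM\|^2)$. Applying this to $\bZ_2$ and then
to $\bZ_1$,
\[
m^2E\hat\sigma^2\le C\big(m\,\tr(\Sg^2)+mE\|\Sg\bZ_1\|^2\big)
\le C\big(m\,\tr(\Sg^2)+m^2\big).
\]
If $n\ge\log p$, then $\ell/n\le2$. Hence
$E\hat\tau^2\le C\ell^{7/2}(1+\tr(\Sg^2)/n)$, which proves (\ref{eq:domreg}).
\end{proof}

\end{document}
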